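\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Bounds on the homotopy trivializing number]
{A short proof of the quadratic bounds on the homotopy trivializing number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}

\begin{abstract}
The number of crossing changes needed to make an $n$-component link homotopy
trivial exceeds the sum of the absolute values of its linking numbers by at
most a constant $C_n$. In 2024, Bosman, Davis, Martin, Otto and Vance proved
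that the best such constant satisfies
$2\lceil n(n-2)/3\rceil\le C_n\le (n-1)(n-2)$. We give a short proof of both
inequalities from the basic properties of Milnor's link group and Milnor's
invariants. The upper bound comes from absorbing one central commutator at a
time. The lower bound comes from one product of $4\times4$ matrices and an
induction that removes a triangle from a weighted graph.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Two links in $S^3$ are \emph{link homotopic} if they are related by isotopies
and by crossing changes in which both strands lie on the same component. A
link that is link homotopic to the unlink is \emph{homotopy trivial}. The
\emph{homotopy trivializing number} $n_h(L)$ is the least number of crossing
changes that make $L$ homotopy trivial. It is at least
\[
\Lambda(L)=\sum_{i<j}|\lk(L_i,L_j)|.
\]
Davis, Orson and Park introduced this invariant and showed
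\cite[Theorem 1.7]{DOP} that
\[
C_n=\sup\{n_h(L)-\Lambda(L)\mid L\text{ has }n\text{ components}\}
\]
is finite. Our purpose is to give a simpler proof of the following theorem of
Bosman, Davis, Martin, Otto and Vance.

\begin{theorem}[{\cite[Theorem 1.2]{BDMOV}}]\label{thm:main}
If $n\ge3$, then
\[
2\left\lceil\tfrac13n(n-2)\right\rceil\le C_n\le (n-1)(n-2).
\]
Hence $C_3=2$ and $C_4=6$.
\end{theorem}

We prove the upper bound in its refined form. Let $Q(L)$ be the number of
pairs $(i,j)$ with $j\ge i+2$ and $\lk(L_i,L_j)=0$.

\begin{theorem}[{\cite[Theorem 4.4]{BDMOV}}]\label{thm:upper}
Every link $L$ satisfies $n_h(L)\le\Lambda(L)+2Q(L)$.
\end{theorem}

The lower bound is established by examples.

\begin{theorem}[{see \cite[Section 7]{BDMOV}}]\label{thm:lower}
For each $n\ge3$, some $n$-component link $L$ has $\Lambda(L)=0$ and
$n_h(L)\ge2\lceil\frac13n(n-2)\rceil$.
\end{theorem}

Since $Q(L)\le\binom{n-1}{2}$, these two theorems together give
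Theorem~\ref{thm:main}.

In \cite{BDMOV}, Theorem~\ref{thm:upper} is proved by passing to the string
link groups of Habegger and Lin \cite{HL} and developing enough commutator
calculus to rewrite every element of a reduced free group. We work with the
link itself, and we replace the rewriting by the choice of one extremal
commutator. The underlying induction over central quotients is classical. It
shows that in a nilpotent group generated by $x_1,\dots,x_m$, each element of
the commutator subgroup has the form $[g_1,x_1]\cdots[g_m,x_m]$; see
\cite[Section 1.2]{Segal}. A geometric counterpart, in which higher order
moves are absorbed into existing crossing changes, is due to Ohyama, Taniyama
and Yamada \cite{OTY} for knots and to Bosman, Davis, Martin and Vance
\cite{BDMV} for links. When the linking numbers vanish, \cite{BDMV} allows two
crossing changes for each pair of components. To reach $(n-1)(n-2)$ one has to
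do without the factor $[g_m,x_m]$, and this is what the extremal choice
accomplishes.

For Theorem~\ref{thm:lower} we keep the plan of \cite{BDMOV}: find a link with
triple linking numbers $\pm3$ whose $4$-component sublinks each need six
crossing changes, and then count with a weighted graph. Both steps get shorter
proofs. In \cite{BDMOV} the number six comes from a computation of $n_h$ for
all $4$-component links with $\Lambda=0$, which rests on a table of
commutators in the string link group and a case analysis of Diophantine
equations. Here it comes from the matrix product in Lemma~\ref{lem:pair}. (The
use of unipotent matrices to record Milnor's invariants is well known; see for
instance \cite{KN}.) The graph inequality is proved in \cite{BDMOV} by
locating a vertex of large degree. We remove three vertices at once, in the
manner of Tur\'an's proof of his theorem, and then no degree estimate is
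needed. For the general theory of such weighted problems see \cite{BT,FK}.

The results of \cite{BDMOV} on Delta-moves, and its complete tables for four
components, are not needed for Theorem~\ref{thm:main} and are not reproved
here.

\subsection{Outline of the paper}
Section~\ref{sect:milnor} states the standard facts on which the proofs rest.
Section~\ref{sect:upper} proves Theorem~\ref{thm:upper}. In
Section~\ref{sect:four} we find a condition that forces a $4$-component link
to need six crossing changes, and in Section~\ref{sect:lower} we use it to
prove Theorem~\ref{thm:lower}.

\section{Crossing changes and Milnor's invariants}\label{sect:milnor}

Links are ordered and oriented. We write $x^g=g^{-1}xg$ and
$[g,h]=g^{-1}h^{-1}gh$.

A crossing change takes place near an arc with its ends on the link. By
general position, the arcs for a finite sequence of crossing changes may be
taken disjoint. As usual, we therefore regard the changes as taking place in
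disjoint balls, and we may perform them in any order. In particular, when
making a link homotopy trivial we may postpone all self-crossing changes and
then omit them. Thus $n_h$ is a link homotopy invariant.

The \emph{Milnor group} $M(J)$ of a link $J=J_1\cup\dots\cup J_m$ is the
largest quotient of $\pi_1(S^3\setminus J)$ in which each meridian has abelian
normal closure. Choose any based meridians $x_1,\dots,x_m$, one for each
component. A knot $K\subset S^3\setminus J$, joined to the base point, gives
an element $[K]\in M(J)$ whose image in the abelianization $\Z^m$ has
coordinates $\lk(J_i,K)$. We use the following two facts from \cite{M1}; see
also \cite[Section 3]{KT}.
\begin{enumerate}
\item[(M1)] The meridians $x_1,\dots,x_m$ generate $M(J)$.
\item[(M2)] If $[K]=1$, then $J\cup K$ is link homotopic to the split union of
$J$ and an unknot.
\end{enumerate}
A crossing change between $K$ and $J_i$ is the same thing as a band sum of $K$
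with a small meridian circle of $J_i$, and the band may follow any path. This
gives a third fact.
\begin{enumerate}
\item[(M3)] A crossing change between $K$ and $J_i$, made with $J$ held fixed,
multiplies $[K]$ on the left by a conjugate of $x_i^{\pm1}$. Every such
conjugate can be realized.
\end{enumerate}

Now let $L$ be a link, and let $\lambda$ be a word in the meridians that
represents $[L_j]$ in $M(L\setminus L_j)$. Its \emph{Magnus expansion} is the
power series in noncommuting variables obtained by substituting $x_i=1+X_i$.
For distinct indices $i_1,\dots,i_k,j$, the Milnor number
$\mu_{i_1\dots i_kj}(L)$ is the coefficient of $X_{i_1}\cdots X_{i_k}$. Thus
$\mu_{ij}=\lk(L_i,L_j)$. Deleting a component sets its meridian equal to $1$,
so a Milnor number can be computed in any sublink that contains the components
it names.

We call $L$ \emph{admissible} if all $\mu_{ij}(L)$ vanish and all
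$\mu_{ijk}(L)$ are divisible by $3$. We need the following cases of Milnor's
invariance and symmetry theorems \cite{M1,M2}.
\begin{enumerate}
\item[(M4)] If $\Lambda(L)=0$, then $\mu_{ijk}(L)\in\Z$ is a well defined link
homotopy invariant. Permuting the indices changes at most its sign.
\item[(M5)] If $L$ is admissible, then $\mu_{ijk\ell}(L)\bmod 3$ is a well
defined link homotopy invariant. It is unchanged by cyclic permutations of the
indices.
\end{enumerate}
In particular, a homotopy trivial link is admissible, and all of these
invariants vanish for it.

\section{An upper bound on the homotopy trivializing number}\label{sect:upper}

Theorem~\ref{thm:upper} follows from a lemma about groups. We state the lemma,
apply it, and then prove it.

\begin{lemma}\label{lem:absorb}
Let $G$ be a group generated by elements $x_1,\dots,x_m$, each of which has
abelian normal closure. Let $y_1\cdots y_r$ be a word in the letters
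$x_i^{\pm1}$ that contains $x_i$ or $x_i^{-1}$ for every $i<m$. If $g\in G$
agrees with this word modulo $[G,G]$, then
\[
g=y_1^{g_1}\cdots y_r^{g_r}\quad\text{for some }g_1,\dots,g_r\in G.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We induct on the number $n$ of components. Knots are homotopy trivial, so let
$n\ge2$. Put $J=L\setminus L_n$ and $a_i=\lk(L_i,L_n)$. Start with the word
$x_1^{a_1}\cdots x_{n-1}^{a_{n-1}}$, and append $x_ix_i^{-1}$ for each
$i\le n-2$ with $a_i=0$. The resulting word has length
\[
r=\Lambda(L)-\Lambda(J)+2\bigl(Q(L)-Q(J)\bigr),
\]
and it agrees with $[L_n]$ in the abelianization of $M(J)$. By (M1) and
Lemma~\ref{lem:absorb}, $[L_n]$ is a product of $r$ conjugates of meridians
and their inverses. By (M3) we can cancel these factors with $r$ crossing
changes. By (M2) the resulting link is link homotopic to the split union of
$J$ and an unknot. Hence
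\[
n_h(L)\le r+n_h(J)\le r+\Lambda(J)+2Q(J)=\Lambda(L)+2Q(L).\qedhere
\]
\end{proof}

\subsection{Absorbing a central commutator}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Consider the commutators
\[
c(i_0,\dots,i_k)=[\dots[[x_{i_0},x_{i_1}],x_{i_2}],\dots,x_{i_k}],
\qquad k\ge1.
\]
Once $x_i$ has appeared, the commutator built so far lies in the normal
closure of $x_i$ and so commutes with $x_i$. Thus $c(i_0,\dots,i_k)=1$
whenever an index is repeated, and only finitely many index sequences give
nontrivial commutators. We induct on their number. If there are none, then $G$
is abelian and there is nothing to prove.

Otherwise choose $z=c(i_0,\dots,i_k)\ne1$ with $i_0$ as large as possible and,
subject to that, with $k$ as large as possible. Then $z$ commutes with every
generator, so it is central. Write $z=[v,x_i]$, where $i=i_k$. We have $i<m$.
Indeed, if $i=m$, then $x_m$ is not central, so some $c(m,j)$ is nontrivial.
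This forces $i_0=m=i_k$, a repeated index.

The inductive hypothesis applies to $G/\langle z\rangle$ and gives
\[
g=y_1^{g_1}\cdots y_r^{g_r}z^t\quad\text{for some }t\in\Z.
\]
Since $i<m$, some letter $y_s$ is $x_i^{\epsilon}$ with $\epsilon=\pm1$. As
$x_i^v=x_iz^{-1}$ and $z$ is central, conjugating $y_s$ by $v^{-\epsilon t}$
multiplies it by $z^t$. So replacing $g_s$ by $v^{-\epsilon t}g_s$ absorbs the
factor $z^t$.
\end{proof}

\section{Four-component links that need six crossing changes}\label{sect:four}

The following lemma supplies the obstruction behind the lower bound.

\begin{lemma}\label{lem:pair}
Let $L$ and $L'$ be admissible $4$-component links that differ by two crossing
changes between the second and fourth components. Then
$\mu_{1234}(L)\equiv\mu_{1234}(L')\pmod3$.
\end{lemma}

\begin{proof}
Hold $L_1\cup L_2\cup L_3$ fixed. The two changes have opposite effects on the
linking number, and we first make the one that increases it. By (M3), the
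fourth components of $L$ and $L'$ are represented by elements
$\lambda,\lambda'$ of the free group on $x_1,x_2,x_3$ with
\[
y\lambda=y'\lambda',\qquad\text{where $y$ and $y'$ are conjugates of $x_2$.}
\]

Represent this free group by upper unitriangular $4\times4$ matrices over
$\Z/3$, setting $\rho(x_i)=I+E_{i,i+1}$, where the $E_{ij}$ are the matrix
units. For $i<j$, the $(i,j)$ entry of $\rho(\lambda)$ is the coefficient of
$X_iX_{i+1}\cdots X_{j-1}$ in the Magnus expansion of $\lambda$. Since $L$ is
admissible, $\rho(\lambda)=I+\mu_{1234}(L)E_{14}$.

Next, $\rho(y)=I+PE_{23}P^{-1}$ for some upper unitriangular $P$. The matrix
$PE_{23}P^{-1}$ is the product of the second column $(a,1,0,0)^T$ of $P$ and
the third row $(0,0,1,b)$ of $P^{-1}$. Therefore
\[
\rho(y\lambda)=
\begin{pmatrix}
1&0&a&ab+\mu_{1234}(L)\\
0&1&1&b\\
0&0&1&0\\
0&0&0&1
\end{pmatrix}.
\]
If we call this matrix $A$, then $\mu_{1234}(L)=A_{14}-A_{13}A_{24}$ in
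$\Z/3$. Since also $A=\rho(y'\lambda')$, the same expression equals
$\mu_{1234}(L')$.
\end{proof}

\begin{proposition}\label{prop:six}
Let $L$ be an admissible $4$-component link such that $\mu_{ijk}(L)\ne0$ and
$\mu_{ijk\ell}(L)\not\equiv0\pmod3$ for all distinct $i,j,k,\ell$. Then
$n_h(L)\ge6$.
\end{proposition}

\begin{proof}
Suppose that fewer than six crossing changes, all between distinct components,
turn $L$ into a homotopy trivial link $L''$. Since $\Lambda(L)=0$, each pair
of components receives an even number of changes, so at most two pairs receive
any. Every three components include such a pair, because $\mu_{ijk}(L)\ne0$.
Hence no component belongs to all such pairs. So there are two of them, they
are disjoint, and each receives exactly two changes. After renumbering, they
are $\{2,4\}$ and $\{1,3\}$.

Let $L'$ be the result of making only the two $\{2,4\}$ changes. Deleting the
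second or fourth component of $L'$ gives a sublink of $L$, and deleting the
first or third gives a sublink of $L''$. Thus $L'$ is admissible. Two
applications of Lemma~\ref{lem:pair}, with the cyclic symmetry (M5) between
them, give
\[
\mu_{1234}(L)\equiv\mu_{1234}(L')\equiv\mu_{4123}(L')
\equiv\mu_{4123}(L'')\equiv0\pmod3,
\]
which is a contradiction.
\end{proof}

\section{Links that need quadratically many crossing changes}\label{sect:lower}

We first construct a link to each of whose $4$-component sublinks
Proposition~\ref{prop:six} applies.

\begin{example}\label{ex:link}
Let $L_1$ be an unknot. For $\ell=2,\dots,n$ in turn, choose based meridians
$x_1,\dots,x_{\ell-1}$ of $L_1\cup\dots\cup L_{\ell-1}$, and let $L_\ell$ be
any knot in the complement that represents
\[
\lambda_\ell=(x_1\cdots x_{\ell-1})^3\,(x_1^3\cdots x_{\ell-1}^3)^{-1}.
\]
Put $L=L_1\cup\dots\cup L_n$. The exponent sums in $\lambda_\ell$ are zero, so
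$\Lambda(L)=0$.

The Magnus expansions of $(x_1\cdots x_{\ell-1})^3$ and
$x_1^3\cdots x_{\ell-1}^3$ have the same linear terms, and for $i<j<\ell$
their coefficients of $X_iX_j$ are $6$ and $9$. So $\mu_{ij\ell}(L)=-3$. By
(M4) every triple linking number is $\pm3$, and $L$ is admissible.

Now reduce modulo $3$ and discard monomials with a repeated variable. Then
each $x_i^3$ expands to $1$, and so $\lambda_\ell$ expands to
\[
(1+Y)^3=1+Y^3,\qquad
Y=X_1+\dots+X_{\ell-1}+(\text{terms of higher degree}).
\]
Hence $\mu_{ijk\ell}(L)\equiv1\pmod3$ for all distinct $i,j,k<\ell$, in any
order. A cyclic permutation moves the largest of four indices to the end, so
by (M5) this congruence holds for all distinct $i,j,k,\ell$.
\end{example}

To pass from the sublinks to $L$ we use a variant of
\cite[Theorem 1.7]{BDMOV}.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a complete graph on $n\ge1$ vertices with non-negative integer
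weights on its edges. Suppose that every three vertices span weight at least
$1$ and that every four span weight at least $3$. Then the total weight
satisfies $\wt(\Gamma)\ge\frac13n(n-2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L$ be the link of Example~\ref{ex:link}, and take $n_h(L)$ crossing
changes that make it homotopy trivial. By minimality none is a self-crossing
change. In the complete graph $\Gamma$ on $\{1,\dots,n\}$, give the edge $ij$
weight equal to half the number of changes between $L_i$ and $L_j$. This is an
integer because $\lk(L_i,L_j)=0$.

The changes between components of a sublink make that sublink homotopy
trivial. So every three vertices span weight at least $1$, as
$\mu_{ijk}(L)\ne0$, and every four span weight at least $3$, by
Proposition~\ref{prop:six}. Lemma~\ref{lem:graph} gives
$n_h(L)=2\wt(\Gamma)\ge2\lceil\frac13n(n-2)\rceil$.
\end{proof}

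It remains to prove the lemma, and with it Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
We induct on $n$. The bound is at most $0$ for $n\le2$ and equals $1$ for
$n=3$, so let $n\ge4$.

Suppose that every triangle has weight at least $2$. Each edge lies in $n-2$
triangles, so $(n-2)\wt(\Gamma)\ge2\binom n3$. Thus
$\wt(\Gamma)\ge\frac13n(n-1)$, which is more than we need.

Otherwise some triangle has weight exactly $1$. By the hypothesis on four
vertices, each of the other $n-3$ vertices is joined to this triangle by edges
of total weight at least $2$. Applying the inductive hypothesis to those $n-3$
vertices, we get
\[
\wt(\Gamma)\ge1+2(n-3)+\tfrac13(n-3)(n-5)=\tfrac13n(n-2).\qedhere
\]
\end{proof}

\end{document}
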